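\documentclass[a4paper,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hmargin=2.5cm,vmargin=30mm]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\TT{\mathbb{T}}
\def\dist{\operatorname{dist}}
\def\arsinh{\operatorname{arsinh}}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{Escaping orbits and missing triangles\\ in polygonal outer length billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The outer length billiard is the variant of the outer billiard in which the perimeter of circumscribed polygons replaces their area. L.~Edwards-Costa conjectured that every polygonal table has an orbit of period three, and asked whether a polygonal table can have unbounded orbits. We disprove the conjecture: for every $N \geq 4$ there is an open set of convex $N$-gons with no orbit of period three. We also prove that escape to infinity occurs and can be stable under perturbation of the table: for every $N \geq 3$ there is an open set of convex $N$-gons, each of which has orbits that go to infinity like the square root of time.
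\end{abstract}

\section{Introduction}

This paper deals with the outer length billiard of P.~Albers and S.~Tabachnikov~\cite{AT} when the table is a convex polygon $P$. Orient the supporting lines of $P$ counterclockwise. A point $x$ outside $P$ lies on two of them: a line $L$ that goes from $P$ to $x$ and a line $L'$ that goes from $x$ to $P$. Assume that $L'$ meets $P$ in a single vertex $q$. Draw the circle that is tangent to $L'$ at $q$, on the side opposite to $P$, and tangent to $L$, on the same side as $P$. There is one more supporting line $L''$ tangent to this circle on the same side as $P$, and we set $T(x) = L' \cap L''$. The map $T$ is the \emph{outer length billiard}. It is not defined when $L'$ contains a side of $P$. Its periodic orbits are critical points of the perimeter among circumscribed polygons. With the area in place of the perimeter one gets the usual outer billiard.

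We say that a point $x$ is \emph{escaping} if its forward orbit is defined and there are constants $0<c<C$ with
\[
c \sqrt{n} \leq |T^n(x)| \leq C \sqrt{n} \qquad \text{for all large $n$}.
\]
Polygonal tables were studied by L.~Edwards-Costa~\cite{EC}. On the basis of computer experiments, that paper conjectures that every polygon has an orbit of period three (Conjecture~5.1) and asks whether some polygon has an unbounded orbit (Question~5.2). We settle both problems, in each case for open sets of tables. The space of convex $N$-gons carries the topology given by the positions of the vertices.

\begin{theorem} \label{thm:triangles}
For every $N \geq 4$ there is a non-empty open set of convex $N$-gons whose outer length billiard has no orbit of period three.
\end{theorem}

The bound on $N$ is sharp, since a triangular table has exactly one such orbit (Proposition~\ref{prop:unique}). The theorem remains true if $T$ is extended by choosing either endpoint whenever $L'$ contains a side.

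\begin{theorem} \label{thm:open}
For every $N \geq 3$ there is a non-empty open set of convex $N$-gons whose outer length billiard has a set of escaping points of Hausdorff dimension at least $1$.
\end{theorem}

Let us explain the ideas. An orbit of period three is a circumscribed triangle whose sides touch $P$ at the contact points of its excircles. Slide one of these points along its side and adjust the triangle. For an equilateral triangle the side turns in the direction of the sliding, as the tangent to a convex curve does. If one of the adjacent angles is at least $2\pi/3$, it turns the other way. We then replace the contact point by a short side of the table, and neither endpoint of this side can carry the orbit.

Far from the table, an orbit follows arcs of ellipses whose foci are vertices of $P$. Its distance to $P$ receives a kick each time the supporting lines pass the direction of a side, and the kick depends on the phase of the orbit at that moment. The times between kicks are in general incommensurable, so we cannot look for a periodic pattern of kicks. But for a flat table one of the arcs shears the phase very strongly. This lets us choose the phase once in each half-turn. An argument based on the preservation of area shows that one such choice per half-turn is enough to gain height.

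The flat tables are the following ones. Let $P$ be a convex $N$-gon with no vertical side and no two parallel sides. Denote by $-t_1 > \dots > -t_N$ the slopes of its sides and by $\sigma_1,\dots,\sigma_N$ the lengths of their horizontal projections. Set
\[
\omega(t) = \frac12 \sum_{j=1}^N \sigma_j |t - t_j| \qquad \text{and} \qquad \tau_j = \frac12 \int_{t_j}^{t_{j+1}} \frac{dt}{\omega(t)} \quad (1 \leq j < N).
\]
Starting from $y_1 = 1$ and $z_1 = 0$, define $y_2,\dots,y_N$ and $z_2,\dots,z_{N+1}$ by
\begin{equation} \label{eq:recursion}
z_{j+1} = z_j + \sigma_j y_j, \qquad y_{j+1} = y_j - \tau_j z_{j+1}.
\end{equation}
We call $P$ \emph{non-degenerate} if none of $y_1,\dots,y_N$ is zero. Let $P_\varepsilon$ be the image of $P$ under the matrix $\operatorname{diag}(1,\varepsilon)$. Theorem~\ref{thm:open} follows from

\begin{theorem} \label{thm:main}
Let $P$ be non-degenerate and let $\varepsilon > 0$ be small enough. Then for every $N$-gon close enough to $P_\varepsilon$ the set of escaping points has Hausdorff dimension at least $1$.
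\end{theorem}

Conjecture~5.3 of~\cite{EC} would imply that every polygon has an unbounded orbit. We do not prove this: our method needs a flat table.

\vspace{0.5cm}

For the usual outer billiard, the existence of unbounded orbits is the Moser--Neumann question. All orbits are bounded around quasi-rational polygons, which include triangles~\cite{VS,Ko,GS}. R.~Schwartz found unbounded orbits around irrational kites~\cite{Sch07,Sch09}, and D.~Dolgopyat and B.~Fayad found some around the half-disk~\cite{DF}. As far as we know, the analogue of Theorem~\ref{thm:open} is open for that system. C.~Culter proved that it has a periodic orbit around every polygon, see~\cite{Ta}. For outer length billiards on smooth tables we refer to~\cite{BBF,AET}.

Our description of distant orbits by sawtooth maps is of the kind used in~\cite{DF}, and by J.~De Simoi and D.~Dolgopyat for Fermi--Ulam models~\cite{DD}, where hyperbolicity also produces escaping orbits. The idea of deducing a drift from the preservation of area and the lack of invariant sets is used by R.~Moeckel~\cite{Mo}. The passage from chains to true orbits is a form of R.~Easton's method of windows~\cite{Ea}.

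\vspace{0.5cm}

In Section~\ref{section:triangles} we study orbits of period three and prove Theorem~\ref{thm:triangles}. Section~\ref{section:far} describes the billiard far from the table. Theorem~\ref{thm:main} is proved in Section~\ref{section:escape}. In Section~\ref{section:example} we check its hypothesis on an example and deduce Theorem~\ref{thm:open}.

\section{Orbits of period three} \label{section:triangles}

\subsection{Extouch triangles}

Let $ABC$ be a triangle, labelled counterclockwise. We denote its sides by $a,b,c$, its angles by $A,B,C$, its area by $\Delta$ and its semiperimeter by $s$. We put $a' = s-a$, $b' = s-b$ and $c' = s-c$. The excircles touch the sides $BC$, $CA$, $AB$ at the \emph{extouch points} $X$, $Y$, $Z$, which are given by
\[
|CY| = |BZ| = a', \qquad |AZ| = |CX| = b', \qquad |BX| = |AY| = c'.
\]
These three points are interior to the sides, so they are not collinear. The law of cosines and the identity $\cos^2(A/2) = sa'/(bc)$ give
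\begin{equation} \label{eq:extouch}
|YZ|^2 = a^2 - \frac{4\Delta^2}{bc} = a^2 (1 - \sin B \sin C),
\end{equation}
and similarly for $|ZX|$ and $|XY|$.

Along an orbit of period three the supporting line turns three times by less than $\pi$, hence by $2\pi$ in total. The three lines therefore bound a triangle that contains $P$, and the circles in the definition of $T$ are its excircles. So \emph{an orbit of period three gives a triangle that contains $P$ and whose extouch points are three vertices of $P$}.

\begin{lemma} \label{lem:turn}
Consider a smooth family of triangles. Assume that at time $0$ the points $Y$ and $Z$ have zero velocity and that the velocity of $X$ is $\xi$ times the unit vector from $B$ to $C$.
\begin{enumerate}
\item If $\xi = 0$, then the three vertices have zero velocity.
\item If $\xi = 1$ and $B \geq 2\pi/3$, then the line $BC$ has negative angular velocity.
\end{enumerate}
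\end{lemma}

\begin{proof}
We let more generally $X,Y,Z$ have velocities $\xi_a,\xi_b,\xi_c$ along the oriented sides. Let $\vartheta_a,\vartheta_b,\vartheta_c$ be the angular velocities of the sides. To first order, each line turns about the initial position of its extouch point.

At the vertex $A$, the inward normal velocities of the lines $CA$ and $AB$ are $c'\vartheta_b$ and $-b'\vartheta_c$. Hence the motion of $A$ lengthens these two sides at the rates
\[
\lambda_{A,b} = \frac{b'\vartheta_c - c'\vartheta_b \cos A}{\sin A}, \qquad
\lambda_{A,c} = \frac{b'\vartheta_c \cos A - c'\vartheta_b}{\sin A}.
\]
The rates at $B$ and $C$ are obtained by cyclic permutation. If $\varrho$ is the inradius, then $\cot(A/2) = a'/\varrho$, and so
\[
\lambda_{A,b} + \lambda_{A,c} = (a'b'\vartheta_c - a'c'\vartheta_b)/\varrho.
\]
The three sums of this form add up to zero. Thus $s$ is stationary. Differentiating $|AZ| = s - b$, we get
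\[
\xi_c = -\lambda_{A,c} - \lambda_{A,b} - \lambda_{C,b}
= - \frac{a'b'}{\varrho}\vartheta_c + a' \vartheta_b \cot\frac{C}{2} + \frac{b'\vartheta_a - a'\vartheta_b \cos C}{\sin C}.
\]
Put $p_a = \vartheta_a/a'$, $p_b = \vartheta_b/b'$, $p_c = \vartheta_c/c'$ and $p = p_a+p_b+p_c$. As $c'/\varrho = \cot(C/2) = (1+\cos C)/\sin C$, the formula becomes
\[
\xi_c = \frac{a'b'}{\sin C} \big( p - (2 + \cos C)\, p_c \big),
\]
and the same holds for $\xi_a$ and $\xi_b$ after cyclic permutation.

Let $\kappa_A = 1/(2+\cos A)$, and define $\kappa_B$ and $\kappa_C$ likewise. All three exceed $1/3$. From $\xi_b = \xi_c = 0$ we obtain
\[
p_b = \kappa_B\, p, \qquad p_c = \kappa_C\, p, \qquad p_a = (1 - \kappa_B - \kappa_C)\, p,
\]
and then
\[
\xi = \xi_a = \frac{b'c'}{\kappa_A \sin A} (\kappa_A + \kappa_B + \kappa_C - 1)\, p.
\]
So $p$ is a positive multiple of $\xi$. If $\xi = 0$, the three lines are stationary. If $\xi = 1$ and $B \geq 2\pi/3$, then $\kappa_B \geq 2/3$ and $p_a < 0$.
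\end{proof}

\begin{proposition} \label{prop:unique}
Three non-collinear points $X,Y,Z$ are the extouch points of exactly one triangle $E(X,Y,Z)$. This triangle depends smoothly on the three points.
\end{proposition}

\begin{proof}
Let $d_a = |YZ|$, $d_b = |ZX|$ and $d_c = |XY|$. For a solution, put $k = 4\Delta^2/(abc)$. By~(\ref{eq:extouch}) we have $d_a^2 = a(a-k)$, that is
\[
a = a(k) = \frac{k}{2} + \sqrt{\frac{k^2}{4} + d_a^2},
\]
and similarly $b = b(k)$ and $c = c(k)$. With these values of $a,b,c$, set
\[
f(k) = (a+b+c)(-a+b+c)(a-b+c)(a+b-c) - 4kabc.
\]
By Heron's formula, a solution gives a positive zero of $f$. Conversely, at a positive zero the product of the four factors is positive, so $a,b,c$ are the sides of a triangle. Its extouch points are at distances $d_a,d_b,d_c$ from each other, and a unique isometry sends them to $X,Y,Z$. Solutions thus correspond to positive zeros of $f$. There is at least one, because $f(0) > 0$ and $f(k) \sim -k^4$ at infinity.

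Suppose that $f(k) = f'(k) = 0$, and let $k$ vary. By~(\ref{eq:extouch}), the distances between the extouch points of the triangle with sides $a(k),b(k),c(k)$ are stationary. We can then place these triangles so that the extouch points have zero velocity. By Lemma~\ref{lem:turn} the side $a$ is stationary, whereas $da/dk > 0$. Hence all zeros are simple.

The value of $f'$ at a zero is a continuous function of the sides $(a,b,c)$ of the corresponding triangle. It never vanishes and the set of triangles is connected, so it has constant sign. Two consecutive simple zeros would have derivatives of opposite signs. The zero is therefore unique, and it depends smoothly on $X,Y,Z$ by the implicit function theorem.
\end{proof}

\begin{lemma} \label{lem:close}
Given $\varrho_0, M > 0$ there is $d_0 > 0$ with the following property. If a triangle contains a disk of radius $\varrho_0$ and its extouch points are within $M$ of each other, then they are at distance at least $d_0$ from each other.
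\end{lemma}

\begin{proof}
Suppose that $|YZ| \to 0$ along a sequence of such triangles. As $a \geq 2\varrho_0$, formula~(\ref{eq:extouch}) forces $B, C \to \pi/2$. Then $A \to 0$ and $b = a \sin B/\sin A \to \infty$. So $|ZX|^2 = b^2(1 - \sin A \sin C) \to \infty$, a contradiction.
\end{proof}

\subsection{Tables without period three: proof of Theorem~\ref{thm:triangles}}

Fix a triangle $ABC$ with $B \geq 2\pi/3$ and extouch points $X,Y,Z$. Fix a closed disk in the interior of $XYZ$. Let $d_0$ be given by Lemma~\ref{lem:close} for the radius of this disk and for $M$ equal to twice the diameter of $ABC$.

Let $e$ be the unit vector from $B$ to $C$ and let $X_t = X + te$. By Proposition~\ref{prop:unique}, the triangles $E(X_t,Y,Z)$ form a smooth family that equals $ABC$ at $t=0$. By Lemma~\ref{lem:turn}, the side through $X_t$ makes an angle $\vartheta t + O(t^2)$ with $e$, where $\vartheta < 0$. The distance from $X_{-t}$ to this side, counted positively inwards, is therefore
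\[
2t \sin\big(\vartheta t + O(t^2)\big) = 2\vartheta t^2 + O(t^3).
\]
It is negative for small $t \neq 0$ of either sign. We fix $t \in (0,d_0/3)$ so small that $X_{-t}X_tYZ$ is a convex quadrilateral inscribed in $ABC$ and that
\begin{equation} \label{eq:outside}
X_{-t} \notin E(X_t,Y,Z) \qquad \text{and} \qquad X_t \notin E(X_{-t},Y,Z),
\end{equation}
where triangles are understood as closed convex sets.

Let $\eta > 0$ be small. Consider the convex $N$-gons that have one vertex at distance less than $\eta$ from $Y$, one at distance less than $\eta$ from $Z$, and all the others at distance less than $\eta$ from $X_t$ or $X_{-t}$, with at least one near each of these two points. They form an open set. It is not empty, as one sees by cutting the corner $X_t$ of the quadrilateral $N-4$ times. All these polygons contain the fixed disk.

Let $P$ be one of them and assume that a triangle containing $P$ has three vertices of $P$ as extouch points. By Lemma~\ref{lem:close}, at most one of the three is near $X_t$ or $X_{-t}$. The triangle is thus $E(X',Y',Z')$ with $(X',Y',Z')$ close to $(X_{\pm t},Y,Z)$. By~(\ref{eq:outside}) and the continuity of $E$, it does not contain the vertices of $P$ near $X_{\mp t}$ if $\eta$ is small enough. This contradiction proves Theorem~\ref{thm:triangles}. \qed

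\section{The billiard far from the table} \label{section:far}

In this section the table $P$ is fixed and has no two parallel sides. The constants in the symbols $O(\cdot)$ may depend on $P$.

\subsection{Two exact identities}

Let $L(\theta)$ be the supporting line with outer normal $e^{i\theta}$. We write an orbit as $x_n = L(\theta_{n-1}) \cap L(\theta_n)$, with $\theta_n - \theta_{n-1} = \pi - \gamma_n$, where $\gamma_n \in (0,\pi)$ is the angle under which $P$ is seen from $x_n$. Let $q_n$ be the vertex of $P$ on $L(\theta_n)$. Computing the radius of the circle tangent at $q_n$ from both ends gives
\begin{equation} \label{eq:law}
|x_n q_n| \cot\frac{\gamma_n}{2} = |q_n x_{n+1}| \cot\frac{\gamma_{n+1}}{2}.
\end{equation}
When $x_{n+1}$ moves away from $q_n$ along $L(\theta_n)$, the right-hand side increases continuously from $0$ to $\infty$. So~(\ref{eq:law}) determines $x_{n+1}$, and $T$ is continuous where it is defined.

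We put $\varphi_n = n\pi - \theta_n$, so that $\varphi_n - \varphi_{n-1} = \gamma_n$. Let $d_n = |q_{n-1}q_n|$ and let $r_n$ be the semi-minor axis of the ellipse through $x_n$ with foci $q_{n-1}$ and $q_n$. Finally let
\[
W_n(\varphi) = \langle q_n - q_{n-1},\, e^{i(n\pi - \varphi)} \rangle.
\]
This sinusoid satisfies $W_n(\varphi_n) = \dist(q_{n-1},L(\theta_n))$ and $W_n(\varphi_{n-1}) = \dist(q_n,L(\theta_{n-1}))$.

\begin{lemma} \label{lem:identities}
Along any orbit,
\begin{equation} \label{eq:identities}
\frac{r_{n+1}^2}{r_n^2} = \frac{W_{n+1}(\varphi_n)}{W_n(\varphi_n)}
\qquad \text{and} \qquad
\int_{\varphi_{n-1}}^{\varphi_n} \frac{d\varphi}{W_n(\varphi)} = \frac{2}{d_n} \arsinh \frac{d_n}{2r_n}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Sigma = |x_nq_{n-1}| + |x_nq_n|$. The law of cosines gives
\[
4r_n^2 = \Sigma^2 - d_n^2 = 4\,|x_nq_{n-1}|\,|x_nq_n| \cos^2(\gamma_n/2).
\]
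Since $W_n(\varphi_n) = |x_nq_{n-1}| \sin\gamma_n$, the left-hand side of~(\ref{eq:law}) equals $2r_n^2/W_n(\varphi_n)$. In the same way the right-hand side equals $2r_{n+1}^2/W_{n+1}(\varphi_n)$. This proves the first identity.

Let $\alpha$ and $\alpha'$ be the angles of the triangle $x_nq_{n-1}q_n$ at $q_{n-1}$ and $q_n$. Then $W_n(\varphi) = d_n \sin(\alpha + \varphi - \varphi_{n-1})$, as the two sides agree at $\varphi_{n-1}$ and $\varphi_n$. Multiplied by $d_n$, the integral is
\[
\int_\alpha^{\pi - \alpha'} \frac{dt}{\sin t} = -\log\Big( \tan\frac{\alpha}{2} \tan\frac{\alpha'}{2} \Big) = \log\frac{\Sigma + d_n}{\Sigma - d_n} = 2 \arsinh\frac{d_n}{2r_n}. \qedhere
\]
\end{proof}

If $q_{n+1} = q_{n-1}$ then $W_{n+1} = W_n$ and $r_{n+1} = r_n$. The lemma also applies when the table is a segment, and gives back the known fact that its orbits lie on confocal ellipses.

Let $w(\varphi) > 0$ be the width of $P$ in the direction $e^{-i\varphi}$. When $x_n$ is far from $P$ we have $r_n = |x_n| + O(1)$ and $\gamma_n = O(1/r_n)$, and hence $W_n = w + O(1/r_n)$ on $[\varphi_{n-1},\varphi_n]$. By~(\ref{eq:law}) the point $x_{n+1}$ is far from $P$ too. Lemma~\ref{lem:identities} then gives
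\begin{equation} \label{eq:rough}
r_{n+1} = r_n + O(1) \qquad \text{and} \qquad \gamma_n = \frac{w(\varphi_n)}{r_n} + O(r_n^{-2}).
\end{equation}

\subsection{Sections and transition maps} \label{subsection:sections}

We call $c \in \RR$ a \emph{critical angle} if $L(e\pi - c)$ contains a side of $P$ for some $e \in \{0,1\}$. As no two sides are parallel, $e$ is unique. We number the critical angles increasingly as $(c_j)_{j \in \ZZ}$, so that $c_{j+N} = c_j + \pi$. Let $e_j$ be the parity attached to $c_j$, let $s_j$ be the length of the corresponding side, and put
\[
b_j = \frac12 \int_{c_j}^{c_{j+1}} \frac{d\varphi}{w(\varphi)}.
\]
The sequences $s_j$, $b_j$ and $e_{j+1} - e_j \bmod 2$ have period $N$.

Take an integer $n \equiv e_j + 1 \bmod 2$ and let $\varphi$ be close to $c_j$. The line $L(n\pi - \varphi)$ touches $P$ at a fixed vertex $o_j$. The opposite supporting line touches $P$ at a vertex $v_j$ if $\varphi < c_j$ and at a vertex $v'_j$ if $\varphi > c_j$, and $|v_jv'_j| = s_j$. For $|U| < 1/2$ and $R$ large, consider the line $L(n\pi - \varphi)$ with
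\[
\varphi = c_j + \frac{2 w(c_j) U}{R}.
\]
We denote by $\Psi_j(U,R)$ the point of this line that comes before $o_j$ and lies on the ellipse with foci $v_j$, $o_j$ and semi-minor axis $R$.

\begin{proposition} \label{prop:transition}
For every $\eta > 0$ there are $R_0$ and $C$ such that the following holds. Let $|U| \leq 1/2 - \eta$, let $R \geq R_0$ and let $m$ be an integer with $m \equiv e_{j+1} - e_j \bmod 2$. Set
\[
R' = R + s_j U \qquad \text{and} \qquad U' = U - b_j R' + \frac{m}{2},
\]
and assume that $|U'| \leq 1/2 - \eta$. Then $T^m$ is defined at $\Psi_j(U,R)$ and sends it to a point $\Psi_{j+1}(\tilde U,\tilde R)$ with
\[
|\tilde U - U'| + |\tilde R - R'| \leq C/R.
\]
For fixed $m$, the pair $(\tilde U,\tilde R)$ is a continuous function of $(U,R)$. The intermediate points of the orbit have norm $R + O(1)$.
\end{proposition}

\begin{proof}
Let $x_n = \Psi_j(U,R)$. By~(\ref{eq:rough}),
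\[
\varphi_{n \pm 1} - c_j = (2U \pm 1)\frac{w(c_j)}{R} + O(R^{-2}).
\]
So $\varphi_{n-1} < c_j < \varphi_{n+1}$. It follows that $(q_{n-1},q_n,q_{n+1}) = (v_j,o_j,v'_j)$ and $r_n = R$. The difference $W_{n+1} - W_n$ is a sinusoid of amplitude $s_j$ that vanishes at $c_j$. It is positive just after $c_j$, where $W_{n+1} = w$. It is therefore $s_j \sin(\varphi - c_j)$, and the first identity of~(\ref{eq:identities}) gives
\[
\tilde R := r_{n+1} = R \Big( 1 + \frac{s_j (\varphi_n - c_j)}{2 w(c_j)} + O(R^{-2}) \Big) = R' + O(1/R).
\]

The sinusoid $W = W_{n+1}$ equals $w$ on $[c_j,c_{j+1}]$. We continue the orbit from $x_{n+1}$ as if the table were the segment $[o_j,v'_j]$. Then $r_k = \tilde R$ and $W_k = W$ for all $k > n$. Since $m = 2b_jR + O(1)$, the second identity of~(\ref{eq:identities}) yields
\[
\int_{\varphi_n}^{\varphi_{n+m}} \frac{d\varphi}{W} = \frac{m}{\tilde R} + O(R^{-2}) = 2b_j + \frac{2(U' - U)}{\tilde R} + O(R^{-2}).
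\]
On the other hand, the integral from $\varphi_n$ to $c_{j+1}$ is $2b_j - 2U/\tilde R + O(R^{-2})$. Subtracting, we find
\[
\varphi_{n+m} = c_{j+1} + \frac{2 w(c_{j+1}) \tilde U}{\tilde R} \qquad \text{with} \quad \tilde U = U' + O(1/R).
\]
In particular $\varphi_{n+m-1} < c_{j+1}$ for large $R$.

For $n < k < n+m$ the angle $\varphi_k$ lies in $(c_j,c_{j+1})$. The corresponding supporting line of the segment thus supports $P$ and meets it in a single vertex. The same is true for $k = n+m$, because $\varphi_{n+m}$ is close to $c_{j+1}$ and $n + m \equiv e_{j+1} + 1 \bmod 2$. So up to time $n+m$ the orbit around the segment is the orbit around $P$, and $x_{n+m} = \Psi_{j+1}(\tilde U,\tilde R)$. Continuity follows from that of $T$.
\end{proof}

\section{Escaping orbits} \label{section:escape}

\subsection{Chains for compositions of sawtooth maps}

Let $\TT = \RR/\ZZ$ and let $[u]$ be the representative of $u \in \TT$ in $[-1/2,1/2)$. Fix positive parameters $\mathbf{p} = (s_1,\dots,s_N,b_1,\dots,b_{N-1})$ and phases $\beta \in \TT^{N-1}$. On $\TT \times \RR$ we define kicks and shears
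\[
K_j(u,r) = (u,\ r + s_j [u]), \qquad S_j(u,r) = (u - b_j r + \beta_j,\ r),
\]
and we set
\[
G = G_{\mathbf{p},\beta} = K_N \circ S_{N-1} \circ K_{N-1} \circ \dots \circ S_1 \circ K_1.
\]
This bijection preserves the Lebesgue measure and changes $r$ by a bounded amount. We denote its second coordinate by $g(u,r)$. Conjugating $G$ by a translation in $r$ only changes $\beta$.

A point is \emph{regular} if none of the $N$ kicks is applied at $u = 1/2$. It is \emph{$\eta$-regular} if all are applied at distance at least $\eta$ from $1/2$. Near a regular point $G$ is affine, and its linear part depends only on $\mathbf{p}$. We write $\mu = \partial g/\partial u$ and $\nu = \partial g/\partial r$. We call $\mathbf{p}$ \emph{admissible} if $\mu \neq 0$ and, for each $j$, the first coordinate of the point to which $K_j$ is applied has non-zero derivative in $u$. In that case, by induction on $j$, each circle $\TT \times \{r\}$ contains only finitely many points that are not regular.

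A \emph{chain} from $\rho_0$ to $\rho_k$ is a sequence of regular points $(u_i,\rho_i)$, $0 \leq i < k$, with $\rho_{i+1} = g(u_i,\rho_i)$. The phases $u_i$ are arbitrary.

\begin{lemma} \label{lem:constant}
Let $\mathbf{p}$ be admissible and let $f \in L^\infty(\RR)$ satisfy $f(g(u,r)) = f(r)$ almost everywhere. Then $f$ is constant.
\end{lemma}

\begin{proof}
Every circle $\TT \times \{r_0\}$ contains a regular point. Since $\mu \neq 0$, the functions $r$ and $g$ are affine coordinates near that point. So $f(r) = f(r')$ for almost all $(r,r')$ in a product of two intervals, the first of which is a neighborhood of $r_0$. Hence $f$ is constant near every $r_0$.
\end{proof}

\begin{lemma} \label{lem:climb}
Let $\mathbf{p}$ be admissible. For every $\beta$ there is a chain from $0$ to a number larger than $2$.
\end{lemma}

\begin{proof}
The set of ends of chains of positive length that start from $0$ is not empty, and it is open because $\mu \neq 0$. Let $f$ be its indicator function, also viewed as a function on $\TT \times \RR$. Then $F = f \circ G - f$ is non-negative almost everywhere. Suppose that $f$ vanishes on $(2,\infty)$. We show that $F = 0$ almost everywhere, which contradicts Lemma~\ref{lem:constant}.

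Let $\chi_h$ be the indicator function of $\{r > -h\}$. As $G$ preserves the measure,
\begin{equation} \label{eq:flux}
\int \chi_h F = \int f \cdot (\chi_h \circ G^{-1} - \chi_h).
\end{equation}
The right-hand side is bounded independently of $h$, so $F$ is integrable. Choose $h_k \to \infty$. Let $f_k(r) = f(r - h_k)$ and let $G_k$ be the corresponding conjugate of $G$. After passing to a subsequence, $f_k$ has a weak-$*$ limit $f_\infty$ and the phases of $G_k$ converge. Then $G_k^{-1}$ converges almost everywhere to $G_\infty^{-1}$, where $G_\infty$ has the same parameters $\mathbf{p}$. For a continuous function $\psi$ with compact support,
\[
\int f_k \cdot (\psi \circ G_k^{-1} - \psi) = \int F(u,r - h_k)\, \psi(u,r)\, du\, dr \longrightarrow 0.
\]
Moreover $\psi \circ G_k^{-1} \to \psi \circ G_\infty^{-1}$ in $L^1$. So $f_\infty$ is invariant under $G_\infty$, and it is constant by Lemma~\ref{lem:constant}. Passing to the limit in~(\ref{eq:flux}) in the same way, we get
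\[
\int F = f_\infty \int (\chi_0 \circ G_\infty^{-1} - \chi_0).
\]
The quantity $\int (\chi_0 \circ H - \chi_0)$ is additive under composition of measure-preserving maps $H$ that change $r$ by a bounded amount. It vanishes for shears, and it vanishes for kicks because $[u]$ has mean zero. Hence $\int F = 0$.
\end{proof}

\begin{corollary} \label{cor:chain}
Let $\mathbf{p}^0$ be admissible. There are a compact neighborhood $\mathcal{U}$ of $\mathbf{p}^0$ on which $\mu \neq 0$, and constants $\eta, c, C > 0$, with the following property. For all $\mathbf{p} \in \mathcal{U}$, all $\beta$ and all $\rho_0 \in \RR$, there is an infinite chain $(u_i,\rho_i)_{i \geq 0}$ of $\eta$-regular points such that
\[
\rho_0 + ci - C \leq \rho_i \leq \rho_0 + Ci.
\]
\end{corollary}

\begin{proof}
For each $\beta$, take the chain given by Lemma~\ref{lem:climb} for $(\mathbf{p}^0,\beta)$. If we keep its phases $u_i$ and move $(\mathbf{p},\beta)$ slightly, we still get a chain from $0$ to a number larger than $1$, whose points are $\eta$-regular for some $\eta > 0$. As $\TT^{N-1}$ is compact, there are $\mathcal{U}$, $\eta$ and $k$ such that a chain of this kind of length at most $k$ exists for all $\mathbf{p} \in \mathcal{U}$ and all $\beta$. A translation in $r$ only changes $\beta$. So we can gain more than $1$ in at most $k$ steps from any level. We concatenate these chains and recall that each step changes the level by a bounded amount.
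\end{proof}

\subsection{Parameters of flat polygons}

We come back to the notation of Theorem~\ref{thm:main}.

\begin{lemma} \label{lem:limit}
Number the critical angles of $P_\varepsilon$ so that $0 < c_1 < \dots < c_N < \pi$. As $\varepsilon \to 0$, we have $s_j \to \sigma_j$ for $1 \leq j \leq N$, $b_j \to \tau_j$ for $1 \leq j < N$, and $b_N \to \infty$.
\end{lemma}

\begin{proof}
The oscillation of a linear form on a convex polygon is half its total variation along the boundary. So $\omega(t)$ is the oscillation of $\langle \cdot,(t,1) \rangle$ on $P$. For $0 < \varphi < \pi$ put $t = -\varepsilon^{-1} \cot\varphi$. The width of $P_\varepsilon$ is $w(\varphi) = \varepsilon\, \omega(t) \sin\varphi$, the angle $c_j$ corresponds to $t_j$, and
\[
\frac{d\varphi}{w(\varphi)} = \frac{dt}{\omega(t) \sqrt{1 + \varepsilon^2 t^2}}.
\]
This gives the limits of $b_1,\dots,b_{N-1}$. The number $2b_N$ is the integral of the same form over $\RR \setminus [t_1,t_N]$. It tends to infinity because $\omega$ grows linearly. Finally $s_j = \sigma_j (1 + \varepsilon^2 t_j^2)^{1/2}$.
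\end{proof}

\begin{lemma} \label{lem:admissible}
If $P$ is non-degenerate, then $\mathbf{p}^0 = (\sigma_1,\dots,\sigma_N,\tau_1,\dots,\tau_{N-1})$ is admissible.
\end{lemma}

\begin{proof}
By~(\ref{eq:recursion}), the derivative in $u$ of the point to which $K_j$ is applied is $(y_j,z_j)$, and $\mu = z_{N+1}$. We only have to prove that $\mu \neq 0$.

Let $D = \frac12 \sum \sigma_j$ and $t_* = \frac{1}{2D} \sum \sigma_j t_j$. On $(t_j,t_{j+1})$ we have $\omega' + D = \sigma_1 + \dots + \sigma_j > 0$. Moreover $\omega(t_1) = D(t_* - t_1)$, and $\omega(t) \geq D(t - t_*)$ with equality only for $t \geq t_N$. Choose $l$ such that $\omega$ is minimal at $t_l$. Then
\[
I := \int_{t_1}^{t_l} \frac{\omega' + D}{2\omega}\, dt \ \leq\ \frac{\omega(t_l) + D(t_l - t_*)}{2\omega(t_l)} \ \leq\ 1.
\]
If $l < N$ the second inequality is strict. If $l = N$ the first one is, because $\omega$ has a corner at $t_2 \in (t_1,t_N)$ and so is not constant on $[t_1,t_N]$. Hence $I < 1$.

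Assume that $j < l$ and that $0 < y_i \leq 1$ for all $i \leq j$. Then $0 < z_{i+1} \leq \sigma_1 + \dots + \sigma_i$ for $i \leq j$, and
\[
1 \geq y_{j+1} = 1 - \sum_{i \leq j} \tau_i z_{i+1} \geq 1 - I > 0.
\]
By induction, $y_l > 0$ and $z_{l+1} > 0$.

Let $(\bar y_j,\bar z_j)$ be the solution of~(\ref{eq:recursion}) with $\bar y_N = 1$ and $\bar z_{N+1} = 0$. The sequence $(\bar y_{N+1-j},-\bar z_{N+2-j})$ solves the recursion attached to $\omega(-t)$ and starts from $(1,0)$. The same argument thus gives $\bar y_l > 0$ and $\bar z_{l+1} \leq 0$. Each step of~(\ref{eq:recursion}) has determinant $1$, so $\bar y_j z_{j+1} - y_j \bar z_{j+1}$ does not depend on $j$. It equals $\mu$ for $j = N$ and it is positive for $j = l$.
\end{proof}

\subsection{From chains to orbits: proof of Theorem~\ref{thm:main}}

We surround each point of a chain by a small box, and show that a path across one box contains a piece that the billiard sends across the next box.

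Let $\mathcal{U}$ and $\eta$ be given by Corollary~\ref{cor:chain} for the parameter $\mathbf{p}^0$ of Lemma~\ref{lem:admissible}. Choose $\kappa \in (0,1)$ with $\kappa(|\nu| + 1) \leq |\mu|/2$ on $\mathcal{U}$. Then choose $\delta \in (0,\eta/4)$ so small that, for all $\mathbf{p} \in \mathcal{U}$ and all $\beta$, moving an $\eta$-regular point by at most $\delta$ in each coordinate moves each of the $N$ points where the kicks are applied by at most $\eta/2$. These constants do not depend on $\varepsilon$.

By Lemma~\ref{lem:limit}, if $\varepsilon$ is small and $Q$ is an $N$-gon close enough to $P_\varepsilon$, then $Q$ has no two parallel sides and its parameters satisfy
\begin{equation} \label{eq:flat}
(s_1,\dots,s_N,b_1,\dots,b_{N-1}) \in \mathcal{U} \qquad \text{and} \qquad b_N \kappa \delta \geq 3.
\end{equation}
We fix such a table $Q$ and put $\beta_j = (e_{j+1} - e_j)/2$. Let $(u_i,\rho_i)_{i \geq 0}$ be an infinite chain given by Corollary~\ref{cor:chain}, with $u_i$ represented in $(-1/2,1/2)$. We take $\rho_0$ so large, depending on $Q$, that Proposition~\ref{prop:transition} applies with $\eta/4$ at all the levels involved and that its errors are as small as needed below. Set
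\[
\mathcal{B}_i = \{ (U,R) : |U - u_i| \leq \delta,\ |R - \rho_i| \leq \kappa\delta \}.
\]
We identify $\mathcal{B}_i$ with its image under $\Psi_{iN+1}$. A path \emph{crosses} $\mathcal{B}_i$ if it stays in $\mathcal{B}_i$ and joins the two sides $U = u_i \pm \delta$.

\begin{lemma} \label{lem:cross}
Every path that crosses $\mathcal{B}_i$ has a subpath on which some iterate $T^{m_i}$ is defined and whose image under $T^{m_i}$ crosses $\mathcal{B}_{i+1}$. Here $m_i = 2(b_1 + \dots + b_N)\rho_i + O(1)$, and the intermediate iterates have norm $\rho_i + O(1)$.
\end{lemma}

\begin{proof}
We apply Proposition~\ref{prop:transition} $N-1$ times, with the integers $m$ determined by the center of $\mathcal{B}_i$. By the choice of $\delta$, this is possible on the whole box. We arrive at points $\Psi_{iN+N}(U_N,R_N)$, where $U_N$ and $R_N$ are continuous functions on $\mathcal{B}_i$. The function $R' = R_N + s_N U_N$ satisfies
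\[
R' = g(U,R) + O(1/\rho_i) = \rho_{i+1} + \mu (U - u_i) + \nu (R - \rho_i) + O(1/\rho_i).
\]
By the choice of $\kappa$, the difference $R' - \rho_{i+1}$ is less than $-\kappa\delta$ at one end of the path and more than $\kappa\delta$ at the other. We restrict to a subpath on which it stays in $[-\kappa\delta/2,\kappa\delta/2]$ and joins the two endpoints of this interval.

On this subpath $U_N - b_N R'$ varies by at least $b_N\kappa\delta - 1 \geq 2$. So there are an integer $m \equiv e_{N+1} - e_N \bmod 2$ and a smaller subpath on which
\[
U' = U_N - b_N R' + m/2
\]
stays in $[u_{i+1} - 2\delta, u_{i+1} + 2\delta]$ and joins the two endpoints. There $|U'| \leq 1/2 - \eta/2$, and Proposition~\ref{prop:transition} applies once more. It gives continuous functions $\tilde U$ and $\tilde R$ with $|\tilde U - U'| < \delta$ and $|\tilde R - R'| < \kappa\delta/2$. The image path thus satisfies $|\tilde R - \rho_{i+1}| \leq \kappa\delta$, and $\tilde U$ passes from one side of $[u_{i+1} - \delta, u_{i+1} + \delta]$ to the other. A last restriction gives a path that crosses $\mathcal{B}_{i+1}$. The two estimates come from Proposition~\ref{prop:transition}.
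\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start from a segment $\{R = \text{constant}\}$ of $\mathcal{B}_0$ and apply Lemma~\ref{lem:cross} repeatedly. We get a nested sequence of compact subsegments. Let $x$ be a point of their intersection. Its forward orbit is defined and visits $\mathcal{B}_i$ at time $m_0 + \dots + m_{i-1}$. By Corollary~\ref{cor:chain}, for large $i$ this time is of order $i^2$, and until the next visit the norm of the orbit is $\rho_i + O(1)$, which is of order $i$. So $x$ is escaping.

On $\mathcal{B}_0$, the coordinate $R$ is the semi-minor axis of an ellipse with fixed foci, so it is a Lipschitz function of the point. It maps the escaping points of $\mathcal{B}_0$ onto an interval. They therefore form a set of Hausdorff dimension at least $1$.
\end{proof}

\section{An example} \label{section:example}

Let $P$ be the triangle with vertices $(-1/2,0)$, $(1/2,0)$ and $(0,1)$. Then $(t_1,t_2,t_3) = (-2,0,2)$ and $(\sigma_1,\sigma_2,\sigma_3) = (1/2,1,1/2)$. On $[-2,2]$ we have $\omega(t) = 1 + |t|/2$, so $\tau_1 = \tau_2 = \log 2$. The recursion~(\ref{eq:recursion}) gives
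\[
y_1 = 1, \qquad y_2 = 1 - \frac{\log 2}{2} \simeq 0.653, \qquad y_3 = 1 - 2\log 2 + \frac{(\log 2)^2}{2} \simeq -0.146.
\]
Hence $P$ is non-degenerate. By Theorem~\ref{thm:main}, every isosceles triangle whose apex angle is close enough to $\pi$ has escaping orbits, and so do all triangles close enough to it.

For $N > 3$, replace the base of $P$ by a convex chain of $N-2$ sides whose slopes are distinct and very small. The horizontal projections of these sides add up to $1$, and the numbers $\tau_j$ between them are close to $0$. The first and the last $\tau_j$ are close to $\log 2$. So $y_2,\dots,y_{N-1}$ are close to $0.653$ and $y_N$ is close to $-0.146$. This $N$-gon is non-degenerate, and Theorem~\ref{thm:open} follows from Theorem~\ref{thm:main}.

\end{document}
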